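\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ws}{W_{\rm stat}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{\bf A short justification of the log--KdV equation\\
for precompressed granular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumas and Pelinovsky proved that solitary waves of a precompressed Hertzian chain with exponent
$1+\eps^2$ are approximated by those of the logarithmic Korteweg--de Vries equation. We give a
short proof. The advance-delay equation is written exactly as the limiting differential equation,
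with a bounded Fourier multiplier in front of a slightly perturbed nonlinearity. One contraction
then gives existence, uniqueness in a fixed $L^\infty$ neighbourhood, and the sharp error
$\eps^2$ in place of $\eps^{1/6}$. Their two results on the time evolution are both recovered
from a single energy identity.
\end{abstract}

\section{Introduction}

A chain of beads in Hertzian contact is governed by the Fermi--Pasta--Ulam (FPU) lattice
\begin{equation}\label{FPU}
\ddot u_n=\Phi(u_{n+1})-2\Phi(u_n)+\Phi(u_{n-1}),\qquad
\Phi(u):=-\max(-u,0)^{\alpha},\qquad n\in\Z,
\end{equation}
for the relative displacements $u_n$. When $\alpha=1+\eps^2$ and $\eps$ is small, the long-wave
ansatz $u_n(t)\approx-v(\eps(n-t),\eps^3t)$ leads formally \cite{Chat,JP} to the logarithmic
Korteweg--de Vries (log--KdV) equation
\begin{equation}\label{logKdV0}
2v_\tau+\tfrac1{12}v_{\xi\xi\xi}+(v\log v)_\xi=0 .
\end{equation}
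Dumas and Pelinovsky \cite{DP} justified this reduction under precompression, that is, for $v$
bounded away from zero. Their main theorem constructs a locally unique lattice wave near each
solitary wave of \eqref{logKdV0} on a positive background, however large its amplitude, and
estimates all derivatives of the error. Two further theorems give the stability of this wave and
the validity of \eqref{logKdV0} for times of order $\eps^{-3}$. We reprove all three, with the
emphasis on the first.

The construction in \cite{DP} cuts the profile into low and high frequencies at $|k|=\eps^{2/3}$
and solves two nested nonlinear problems. A more economical scheme goes back to the work of
Friesecke and Pego \cite{FP} on the classical KdV limit. There one inverts the linear part of the
equation at the supersonic speed, proves that the rescaled inverse converges in operator norm to
a resolvent of $\partial_x^2$, and applies an implicit function theorem. The shortest version we
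know is that of Stefanov and Wright \cite{StW}, written for Whitham-type equations, in which the
convergence lemma is proved by treating low and high frequencies separately. Herrmann and
Mikikits-Leitner \cite{HML} use a contraction for the corrector, after proving that an
$\eps$-dependent nonlocal linearization is uniformly invertible. Later developments of these
methods include \cite{AW,CH,IP}.

Our argument is a variant of the Fourier division of \cite{FP}. The difference is that we divide
by the dispersion relation of the harmonic chain at its \emph{sonic} speed, and we do not invert
the second derivative. The excess speed is moved into the nonlinearity. The rescaled lattice
equation and its limit then read
\begin{equation}\label{idea}
-\tfrac1{12}W''=m(-i\eps\partial_x)f_\eps(W)\qquad\mbox{and}\qquad -\tfrac1{12}W''=f_0(W),
\end{equation}
where $m$ is one explicit bounded function, independent of $\eps$, with $m(k)=1+\OO(k^2)$. Thus
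$m(-i\eps\partial_x)-I$ is of size $\eps^2$ at the cost of two derivatives, and the limiting
equation gives back exactly two. No frequency splitting, resolvent convergence or uniform
invertibility lemma is needed. The contraction uses only a pointwise mean value inequality for the
nonlinearity, and the higher derivatives are read off from \eqref{idea}.

For the time evolution, we follow the usual plan of a residual bound and an energy estimate
\cite{SW,DP,KP}. We cast the latter in the relative energy form of Dafermos \cite{Daf} and DiPerna
\cite{DiP}, so that one lemma serves for both theorems. None of the cited results is used in the
proofs, which rely only on textbook analysis.

The theorems are stated in Section 2. Section 3 contains the whole proof of the main one. Sections
4 and 5 treat stability and time-dependent solutions, and Section 6 comments on the method.

\section{Main results}

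Let $\alpha=1+\eps^2$ with $\eps\in(0,1]$, and let $v_0>0$ be the precompression. As long as
$w_n>-1$, the function $u_n(t)=-v_0\big(1+w_n(v_0^{\eps^2/2}t)\big)$ solves \eqref{FPU} if
\begin{equation}\label{lattice}
\dot w_n=p_{n+1}-p_n,\qquad \dot p_n=V_\eps'(w_n)-V_\eps'(w_{n-1}),\qquad n\in\Z,
\end{equation}
where
\[
V_\eps(w):=\frac{(1+w)^{2+\eps^2}-1}{2+\eps^2}-w .
\]
Taylor's formula in the exponent gives
\begin{equation}\label{force}
V_\eps'(w)=(1+w)^{1+\eps^2}-1=w+\eps^2g(w)+\eps^4h_\eps(w),
\end{equation}
with
\[
g(w):=(1+w)\log(1+w),\qquad
h_\eps(w):=\log^2(1+w)\int_0^1(1-\theta)(1+w)^{1+\theta\eps^2}\,d\theta .
\]
Both functions vanish at $w=0$. On compact subsets of $(-1,\infty)$, they and each of their
derivatives are bounded uniformly in $\eps\in[0,1]$.

Fix $\lambda>1$. The profile of a travelling wave $w_n(t)=w(n-ct)$ with speed
$c:=\sqrt{1+\eps^2\lambda}$ obeys the advance-delay equation
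\begin{equation}\label{AD}
c^2w''(z)=V_\eps'(w(z+1))-2V_\eps'(w(z))+V_\eps'(w(z-1)),\qquad z\in\R,
\end{equation}
which we understand in the sense of distributions. Its formal limit for $w(z)=W(\eps z)$ is the
stationary log--KdV equation
\begin{equation}\label{ODE}
\lambda W=\tfrac1{12}W''+g(W).
\end{equation}
We write $\Ws$ for the unique positive even solution of \eqref{ODE} in $H^1(\R)$, which is
constructed in Proposition~\ref{prop-soliton}. The main theorem is the following.

\begin{theo}\label{thm1}
For every $\lambda>1$, there are $\eps_0\in(0,1]$ and $\rho\in(0,\frac12]$ such that, for each
$\eps\in(0,\eps_0)$, equation \eqref{AD} has exactly one even solution
$w_{\rm stat}\in L^2(\R)\cap L^\infty(\R)$ with
\begin{equation}\label{nbhd}
\|w_{\rm stat}-\Ws(\eps\,\cdot)\|_{L^\infty}\le\rho .
\end{equation}
This solution belongs to $H^\infty(\R)$. For every integer $k\ge0$, there is a constant $C_k$,
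independent of $\eps\in(0,\eps_0)$, such that
\begin{equation}\label{bound}
\sup_{z\in\R}\big|\partial_z^kw_{\rm stat}(z)-\eps^k\Ws^{(k)}(\eps z)\big|\le C_k\eps^{k+2}.
\end{equation}
\end{theo}

\begin{rem}
Theorem 1 of \cite{DP} has $\eps^{k+1/6}$ in \eqref{bound}, and uniqueness within the distance
$C_0\eps^{1/6}$. It follows from Theorem~\ref{thm1} on decreasing $\eps_0$ until
$C_0\eps_0^{1/6}\le\rho$.
\end{rem}

The momentum profile of the wave is
\[
p_{\rm stat}(z):=-\frac1c\int_{z-1}^zV_\eps'(w_{\rm stat}(y))\,dy,\qquad
p_{\rm stat}\in H^\infty(\R).
\]
Indeed, the $L^2$ function $cw_{\rm stat}'+p_{\rm stat}(\cdot+1)-p_{\rm stat}$ has zero derivative
by \eqref{AD}, so it vanishes. Hence
$(w_{\rm trav},p_{\rm trav})_n(t):=(w_{\rm stat},p_{\rm stat})(n-ct)$ solves \eqref{lattice}. The
next two statements are Theorems 2 and 3 of \cite{DP}.

\begin{theo}\label{thm2}
Let $\lambda>1$ and $\tau_0>0$. There are $\eps_0,\delta_0,C_0>0$ with the following property. If
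$\eps\in(0,\eps_0)$ and
\[
\delta:=\|w_{\rm ini}-w_{\rm trav}(0)\|_{l^2}+\|p_{\rm ini}-p_{\rm trav}(0)\|_{l^2}\le\delta_0,
\]
then \eqref{lattice} has a unique solution $(w,p)\in C^1(I,l^2\times l^2)$ with data
$(w_{\rm ini},p_{\rm ini})$ on $I=[-\tau_0\eps^{-3},\tau_0\eps^{-3}]$, and
\[
\|w(t)-w_{\rm trav}(t)\|_{l^2}+\|p(t)-p_{\rm trav}(t)\|_{l^2}\le C_0\delta,\qquad t\in I.
\]
\end{theo}

With $v=1+W$, equation \eqref{logKdV0} becomes
\begin{equation}\label{logKdV}
2W_\tau+\tfrac1{12}W_{\xi\xi\xi}+g(W)_\xi=0,
\end{equation}
and the momentum attached to $W$ in \cite{DP} is
\begin{equation}\label{P}
P_\eps:=-W+\frac\eps2W_\xi-\frac{\eps^2}8W_{\xi\xi}-\frac{\eps^2}2g(W)
+\frac{\eps^3}{48}W_{\xi\xi\xi}+\frac{\eps^3}4g(W)_\xi .
\end{equation}

\begin{theo}\label{thm3}
Let $\tau_0,\tau_1\ge0$ and $s\ge6$, and let $W\in C([-\tau_0,\tau_1],H^s(\R))$ solve
\eqref{logKdV} with $\inf W>-1$. There are $\eps_0,C_0>0$ with the following property. If
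$\eps\in(0,\eps_0)$ and
\[
\|w_{\rm ini}-W(\eps\,\cdot,0)\|_{l^2}+\|p_{\rm ini}-P_\eps(\eps\,\cdot,0)\|_{l^2}\le\eps^{3/2},
\]
then \eqref{lattice} has a unique solution $(w,p)\in C^1(I,l^2\times l^2)$ with data
$(w_{\rm ini},p_{\rm ini})$ on $I=[-\tau_0\eps^{-3},\tau_1\eps^{-3}]$, and
\[
\|w(t)-W(\eps(\cdot-t),\eps^3t)\|_{l^2}+\|p(t)-P_\eps(\eps(\cdot-t),\eps^3t)\|_{l^2}
\le C_0\eps^{3/2},\qquad t\in I.
\]
\end{theo}

Throughout, $C$ and $C_s$ denote constants independent of $\eps$. Sobolev indices are nonnegative
integers and $\|U\|_{H^s}^2=\sum_{j\le s}\|U^{(j)}\|_{L^2}^2$, so that
$\|U\|_{L^\infty}\le\|U\|_{H^1}$.

\section{Justification for travelling waves}

\subsection{An exact form of the advance-delay equation}

Define $f_\eps$ by $V_\eps'(w)=c^2\big(w+\eps^2f_\eps(w)\big)$. By \eqref{force},
\begin{equation}\label{f}
f_\eps=f_0+\eps^2\,\frac{h_\eps-\lambda f_0}{1+\eps^2\lambda},\qquad f_0(w):=g(w)-\lambda w,
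\end{equation}
and \eqref{ODE} is the equation $-\frac1{12}W''=f_0(W)$. Put
\[
\sigma(k):=4\sin^2\frac k2,\qquad
m(k):=\frac{k^2\sigma(k)}{12\,(k^2-\sigma(k))}\quad(k\ne0),\qquad m(0):=1 .
\]
We have $0\le\sigma\le4$, $\sigma(k)<k^2$ for $k\neq0$, and
$\sigma(k)=k^2-\frac1{12}k^4+\OO(k^6)$. So $m$ is even, continuous and bounded, and
$|m(k)-1|\le Ck^2$ on $\R$. The Fourier multiplier $M_\eps$ with symbol $m(\eps k)$ therefore
preserves real even functions, and by Plancherel's theorem
\begin{equation}\label{M}
\|M_\eps X\|_{H^s}\le C\|X\|_{H^s},\qquad \|(M_\eps-I)X\|_{H^s}\le C\eps^2\|X\|_{H^{s+2}} .
\end{equation}

\begin{prop}\label{prop-exact}
Let $W\in L^2(\R)\cap L^\infty(\R)$ with $\inf W>-1$. Then $w(z)=W(\eps z)$ solves \eqref{AD} if
and only if $W\in H^2(\R)$ and
\begin{equation}\label{exact}
-\tfrac1{12}W''=M_\eps f_\eps(W).
\end{equation}
\end{prop}

\begin{proof}
Since $f_\eps(0)=0$, we have $f_\eps(w)\in L^2$. After cancelling $c^2$, the Fourier transform of
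\eqref{AD} is
\[
(k^2-\sigma(k))\,\hat w(k)=\eps^2\sigma(k)\,\widehat{f_\eps(w)}(k)\qquad\mbox{for a.e. }k.
\]
Multiplication by $k^2/(12(k^2-\sigma(k)))$, which is finite and nonzero for $k\ne0$, gives the
equivalent identity $\frac1{12}k^2\hat w=\eps^2m\,\widehat{f_\eps(w)}$. In the variable
$x=\eps z$ this is \eqref{exact}. Its right-hand side lies in $L^2$, which forces $W\in H^2$.
\end{proof}

\subsection{The solitary wave of the limiting equation}

Two classical facts about \eqref{ODE} are needed. We include their standard proofs.

\begin{prop}\label{prop-soliton}
Let $\lambda>1$.
\begin{itemize}
\item[(i)] Equation \eqref{ODE} has a unique positive even solution $\Ws\in H^1(\R)$. It decays
exponentially, and so do all its derivatives.
\item[(ii)] With $q:=f_0'(\Ws)=1-\lambda+\log(1+\Ws)$, the operator
$L:=-\frac1{12}\partial_x^2-q$ is an isomorphism from $H^2_{\rm even}(\R)$ onto
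$L^2_{\rm even}(\R)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The function $f_0$ is strictly convex, with $f_0(0)=0$, $f_0'(0)=1-\lambda<0$ and
$f_0(+\infty)=+\infty$. Hence $F(w):=\int_0^wf_0$ has a single positive zero $A$, with $F<0$ on
$(0,A)$ and $f_0(A)>0$. Solutions of \eqref{ODE} conserve $\frac1{24}(W')^2+F(W)$. This quantity
vanishes for an $H^1$ solution, so a positive even one must have $W(0)=A$ and $W'(0)=0$.

Conversely, the solution with these data is even and satisfies $W''(0)<0$ and $(W')^2=-24F(W)$. For
$x>0$ it decreases, and it cannot reach the equilibrium $(W,W')=(0,0)$ at a finite point. Its limit
is a zero of $F$, hence is $0$. Then $W'/W\to-\sqrt{12(\lambda-1)}$, so $W$ and $W'$ decay
exponentially. The other derivatives follow by differentiating \eqref{ODE}.

(ii) The operator $-\frac1{12}\partial_x^2+\lambda-1$ is an isomorphism between the two spaces.
Multiplication by $\log(1+\Ws)$, which vanishes at infinity, is compact from $H^2$ to $L^2$ by
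Rellich's theorem. By the Fredholm alternative, it suffices to show that $L$ is injective. Let
$L\varphi=0$ with $\varphi\in H^2_{\rm even}$. Since also $L\Ws'=0$, the Wronskian
$\varphi\Ws''-\varphi'\Ws'$ is constant. It is integrable, so it is zero. At $x=0$ this gives
$\varphi(0)\Ws''(0)=0$. Thus $\varphi(0)=\varphi'(0)=0$, and $\varphi=0$.
\end{proof}

\subsection{Proof of existence and uniqueness}

Substituting $W=\Ws+U$ in \eqref{exact}, we get
\begin{equation}\label{U}
-\tfrac1{12}U''=M_\eps\big[f_\eps(\Ws+U)-f_\eps(\Ws)\big]+r_\eps,
\end{equation}
where
\[
r_\eps:=(M_\eps-I)f_0(\Ws)+M_\eps\big[f_\eps(\Ws)-f_0(\Ws)\big].
\]
By the chain rule, $f_0(\Ws)$ and $h_\eps(\Ws)$ are bounded in every $H^s$ uniformly in $\eps$. So
\eqref{f} and \eqref{M} give
\begin{equation}\label{r}
\|r_\eps\|_{H^s}\le C_s\eps^2,\qquad s\ge0,\quad\eps\in(0,1].
\end{equation}
Subtract $qU$ from both sides of \eqref{U}. For even $U\in H^2$, the equation becomes
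\begin{equation}\label{T}
U=T_\eps(U):=L^{-1}\big[r_\eps+(M_\eps-I)(qU)+M_\eps N_\eps(U)\big],
\end{equation}
with $N_\eps(U):=f_\eps(\Ws+U)-f_\eps(\Ws)-qU$. Let $\rho\in(0,\frac12]$. By
Proposition~\ref{prop-exact}, the even solutions of \eqref{AD} in $L^2\cap L^\infty$ which satisfy
\eqref{nbhd} correspond exactly to the fixed points of $T_\eps$ in
\[
B_\rho:=\{U\in H^2_{\rm even}(\R):\ \|U\|_{L^\infty}\le\rho\}.
\]

For $|\zeta|\le\rho$, the values of $\Ws+\zeta$ lie in $[-\frac12,A+\frac12]$, and \eqref{f} gives
$|f_\eps'(\Ws+\zeta)-q|\le C(\rho+\eps^2)$. The mean value theorem yields the pointwise bound
\begin{equation}\label{N}
|N_\eps(U_1)-N_\eps(U_2)|\le C(\rho+\eps^2)|U_1-U_2|,\qquad U_1,U_2\in B_\rho .
\end{equation}
Since $q$, $q'$ and $q''$ are bounded, \eqref{M} also gives
$\|(M_\eps-I)(qU)\|_{L^2}\le C\eps^2\|U\|_{H^2}$. As $L^{-1}$ is bounded from $L^2_{\rm even}$ to
$H^2_{\rm even}$, we conclude that on $B_\rho$
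\begin{equation}\label{contraction}
\|T_\eps(U_1)-T_\eps(U_2)\|_{H^2}\le C_*(\rho+\eps^2)\|U_1-U_2\|_{H^2},\qquad
\|T_\eps(0)\|_{H^2}\le C_*\eps^2,
\end{equation}
where $C_*$ depends only on $\lambda$.

Fix $\rho$, and then $\eps_0\le 1$, so that $C_*(\rho+\eps_0^2)\le\frac12$ and
$2C_*\eps_0^2\le\rho$. For $\eps<\eps_0$, the closed ball of radius $2C_*\eps^2$ in
$H^2_{\rm even}$ lies in $B_\rho$ and is mapped into itself. By Banach's theorem it contains a
fixed point $U$, so that
\begin{equation}\label{H2}
\|U\|_{H^2}\le2C_*\eps^2 .
\end{equation}
There is no other fixed point in $B_\rho$, because \eqref{contraction} holds on all of $B_\rho$.

\subsection{Proof of the bound \eqref{bound}}

Suppose that $\|U\|_{H^{s+1}}\le C_s\eps^2$ for all $\eps\in(0,\eps_0)$. For $s=1$ this is
\eqref{H2}. Then $U,U',\dots,U^{(s)}$ are bounded in $L^\infty$ uniformly in $\eps$. By the chain
rule, the same is true of
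\[
a:=\int_0^1f_\eps'(\Ws+\theta U)\,d\theta
\]
and its first $s$ derivatives. Equation \eqref{U} says that $-\frac1{12}U''=M_\eps(aU)+r_\eps$. By
\eqref{M}, \eqref{r} and the Leibniz rule,
\[
\|U''\|_{H^s}\le C_s\big(\|U\|_{H^s}+\eps^2\big).
\]
Hence $\|U\|_{H^{s+2}}\le C_{s+1}\eps^2$, with no new condition on $\eps_0$. By induction, $U$ is
$\OO(\eps^2)$ in every $H^s$. The left-hand side of \eqref{bound} equals
$\eps^k\|U^{(k)}\|_{L^\infty}\le\eps^k\|U\|_{H^{k+1}}$, and the proof of Theorem~\ref{thm1} is
complete. \qed

\section{Stability of the travelling waves}

We first record how to pass from functions to sequences. If $X\in H^1(\R)$ and $S$ is an interval
of length $\eps\le1$, then $X(x)^2\le\eps^{-1}\int_SX^2+2\int_S|XX'|$ for $x\in S$. Summing over
adjacent intervals gives
\begin{equation}\label{sampling}
\big\|\big(X(x_0+\eps n)\big)_{n\in\Z}\big\|_{l^2}\le\sqrt2\,\eps^{-1/2}\|X\|_{H^1},
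\qquad x_0\in\R .
\end{equation}

The next lemma compares a solution of \eqref{lattice} with any slowly varying pair
$(\bar w,\bar p)$ in terms of the residuals
\[
R^{(1)}_n:=\dot{\bar w}_n-\bar p_{n+1}+\bar p_n,\qquad
R^{(2)}_n:=\dot{\bar p}_n-V_\eps'(\bar w_n)+V_\eps'(\bar w_{n-1}).
\]
When $(\bar w,\bar p)$ is the travelling wave, the relative energy in its proof is the quantity
$H-H_0-H_1$ of \cite[Section 4]{DP}.

\begin{lem}\label{lem-energy}
Given a compact interval $J\subset(-1,\infty)$ and $K,\tau_*>0$, there are $\eta_0,\Gamma>0$ with
the following property. Let $\eps\in(0,1]$ and $\eta\in[0,\eta_0]$, and let
$I\subset[-\tau_*\eps^{-3},\tau_*\eps^{-3}]$ be a closed interval containing $0$. Let
$(\bar w,\bar p)\in C^1(I,l^2\times l^2)$ satisfy
\[
\bar w_n\in J,\qquad|\dot{\bar w}_n|\le K\eps,\qquad
\|R^{(1)}\|_{l^2}+\|R^{(2)}\|_{l^2}\le\eps^3\eta
\]
for all $n\in\Z$ and $t\in I$. Write $y:=\|w-\bar w\|_{l^2}+\|p-\bar p\|_{l^2}$. Then, for any data
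with $y(0)\le\eta$, system \eqref{lattice} has a unique solution
$(w,p)\in C^1(I,l^2\times l^2)$, and $y\le\Gamma\eta$ on $I$.
\end{lem}

\begin{proof}
Choose $d>0$ with $J_d:=J+[-d,d]\subset(-1,\infty)$. Since
$V_\eps''(w)=(1+\eps^2)(1+w)^{\eps^2}$,
\begin{equation}\label{convex}
C^{-1}\le V_\eps''\le C,\qquad|V_\eps'''|\le C\eps^2\qquad\mbox{on }J_d .
\end{equation}
In particular, the vector field in \eqref{lattice} is Lipschitz on the part of $l^2\times l^2$
where all $w_n\in J_d$. For $\eta<d$ there is thus a unique local solution, and it continues as
long as $y<d$. During that time, by \eqref{convex}, the relative energy
\[
E:=\sum_{n\in\Z}\Big[\tfrac12(p_n-\bar p_n)^2+V_\eps(w_n)-V_\eps(\bar w_n)
-V_\eps'(\bar w_n)(w_n-\bar w_n)\Big]
\]
satisfies $C^{-1}y^2\le E\le Cy^2$. Put $\mathcal P:=p-\bar p$ and
$G_n:=V_\eps'(w_n)-V_\eps'(\bar w_n)$. Then
\[
\dot E=\sum_{n\in\Z}\Big[\mathcal P_n\dot{\mathcal P}_n+G_n\dot w_n
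-V_\eps''(\bar w_n)(w_n-\bar w_n)\dot{\bar w}_n\Big].
\]
Insert $\dot{\mathcal P}_n=G_n-G_{n-1}-R_n^{(2)}$ and
$\dot w_n=\dot{\bar w}_n+\mathcal P_{n+1}-\mathcal P_n-R^{(1)}_n$. The products of $G$ and
$\mathcal P$ telescope, which leaves
\[
\dot E=\sum_{n\in\Z}\Big[\dot{\bar w}_n\big(G_n-V_\eps''(\bar w_n)(w_n-\bar w_n)\big)
-G_nR_n^{(1)}-\mathcal P_nR_n^{(2)}\Big].
\]
By \eqref{convex}, the factor of $\dot{\bar w}_n$ is at most $C\eps^2(w_n-\bar w_n)^2$ in modulus,
and $\|G\|_{l^2}\le Cy$. Therefore
\[
|\dot E|\le C\eps^3(y^2+\eta y)\le C\eps^3(E+\eta^2).
\]
Gronwall's inequality gives $y\le\Gamma\eta$, where $\Gamma\ge1$ depends only on $J$, $K$ and
$\tau_*$. With $\eta_0:=d/(2\Gamma)$, the function $y$ never exceeds $d/2$, so the solution and the
bound extend to all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $(\bar w,\bar p)=(w_{\rm trav},p_{\rm trav})$, whose residuals vanish. Translates of an $H^2$
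function form a $C^1$ curve in $H^1$, so this pair is in $C^1(\R,l^2\times l^2)$ by
\eqref{sampling} with step $1$. By Theorem~\ref{thm1}, $\bar w_n\in[-\frac12,A+\frac12]$ and
$|\dot{\bar w}_n|\le c\|w_{\rm stat}'\|_{L^\infty}\le C\eps$. Apply Lemma~\ref{lem-energy} with
$\eta=\delta$.
\end{proof}

\section{Justification for time-dependent solutions}

We now prove Theorem~\ref{thm3}. The computation is shortened by the familiar device of a
staggered grid: the momenta are placed half-way between the sites. With $\xi_n:=\eps(n-t)$ and
$\tau:=\eps^3t$, set
\[
Q:=W+\frac{\eps^2}2g(W),\qquad\bar w_n(t):=W(\xi_n,\tau),\qquad
\bar p_n(t):=-Q\Big(\xi_n-\frac\eps2,\tau\Big).
\]
All bounds below are uniform in $\tau\in[-\tau_0,\tau_1]$. The values of $W$ lie in a compact
interval $J\subset(-1,\infty)$. By the chain rule and \eqref{logKdV}, $g(W)$ and $h_\eps(W)$ are
bounded in $H^4$, while $W_\tau$ and $g(W)_\tau$ are continuous in $\tau$ with values in $H^1$.
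Hence $|\dot{\bar w}_n|\le C\eps$, and $(\bar w,\bar p)\in C^1(I,l^2\times l^2)$ by
\eqref{sampling}.

Write $\partial_t=-\eps\partial_\xi+\eps^3\partial_\tau$ and
$DX:=X(\cdot+\frac\eps2)-X(\cdot-\frac\eps2)$. The residuals are
\[
R^{(1)}_n=\big(\partial_tW+DQ\big)(\xi_n,\tau),\qquad
R^{(2)}_n=-\big(\partial_tQ+DV_\eps'(W)\big)\Big(\xi_n-\frac\eps2,\tau\Big).
\]
Taylor's formula for the symbol $2i\sin(\eps k/2)$ of $D$ gives
\begin{gather*}
\|DX\|_{H^1}\le\eps\|X\|_{H^2},\qquad\|DX-\eps X'\|_{H^1}\le\eps^3\|X\|_{H^4},\\
\|DX-\eps X'-\tfrac1{24}\eps^3X'''\|_{H^1}\le\eps^5\|X\|_{H^6}.
\end{gather*}
Apply these three bounds to $h_\eps(W)$, $g(W)$ and $W$ respectively, and recall \eqref{force}. Up
to terms which are $\OO(\eps^5)$ in $H^1$,
\begin{align*}
\partial_tW&=-\eps W_\xi+\eps^3W_\tau,&
DQ&=\eps W_\xi+\eps^3\big(\tfrac1{24}W_{\xi\xi\xi}+\tfrac12g(W)_\xi\big),\\
\partial_tQ&=-\eps W_\xi+\eps^3\big(W_\tau-\tfrac12g(W)_\xi\big),&
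DV_\eps'(W)&=\eps W_\xi+\eps^3\big(\tfrac1{24}W_{\xi\xi\xi}+g(W)_\xi\big).
\end{align*}
In each row the right-hand sides add up to zero, by \eqref{logKdV}. So \eqref{sampling} yields
\[
\|R^{(1)}\|_{l^2}+\|R^{(2)}\|_{l^2}\le C\eps^{9/2}.
\]
Finally, both $P_\eps$ and $-Q(\cdot-\frac\eps2)$ equal $-W+\frac\eps2W_\xi+\OO(\eps^2)$ in $H^1$.
By \eqref{sampling} again,
\begin{equation}\label{pP}
\|\bar p(t)-P_\eps(\eps(\cdot-t),\eps^3t)\|_{l^2}\le C\eps^{3/2},\qquad t\in I .
\end{equation}
The hypotheses of Lemma~\ref{lem-energy} therefore hold with $\eta=C\eps^{3/2}$ once $\eps$ is
small. Its conclusion and \eqref{pP} give Theorem~\ref{thm3}. \qed

\section{Discussion}

The proof of Theorem~\ref{thm1} shares with \cite{FP,HML,StW,DP} the restriction to even functions
and the nondegeneracy of the limiting wave. What it removes is the analysis of an $\eps$-dependent
inverse. In the present notation, the scheme of \cite{FP,StW} would rest on the estimate
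\[
\sup_{k\in\R}\left|\frac{\eps^2\sigma(\eps k)}
{(1+\eps^2\lambda)\eps^2k^2-(1+\eps^2)\sigma(\eps k)}
-\frac1{\lambda-1+k^2/12}\right|\le C\eps^2 ,
\]
which must be uniform in two variables. Here its place is taken by the bounds $|m|\le C$ and
$|m(k)-1|\le Ck^2$ on a function of one variable. Two further steps also become immediate.
Uniqueness holds in an $L^\infty$ neighbourhood, as Theorem~\ref{thm1} demands, because the
nonlinearity is measured only in $L^2$. A single $\eps_0$ serves for all derivatives, because
\eqref{exact} gains two derivatives uniformly in $\eps$.

The rate $\eps^2$ is the one known for the classical KdV limit, see for instance \cite{CH,StW}, and
it cannot be improved here. Since $m(k)=1-\frac1{20}k^2+\OO(k^4)$, we have
$r_\eps=\eps^2r_*+\OO(\eps^4)$ in $L^2$, where
\[
r_*=\big(\tfrac1{20}\partial_x^2-\lambda\big)f_0(\Ws)+h_0(\Ws).
\]
Equation \eqref{T}, together with \eqref{H2} and with \eqref{N} for $\rho=2C_*\eps^2$, then gives
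$U=\eps^2L^{-1}r_*+\OO(\eps^4)$ in $H^2$. The leading term is not zero: since
$f_0(\Ws)=-\frac1{12}\Ws''$, we have $\int r_*=\int h_0(\Ws)>0$.

Precompression enters through the smoothness of $f_\eps$ near the range of $\Ws$. Without it, the
derivative of $v\log v$ is unbounded along the tails of the Gaussian waves of \eqref{logKdV0}, and
\eqref{N} fails. Like \cite{DP}, this paper makes no claim about that case.

\end{document}
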